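\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\rr{\mathbf{r}}
\def\uu{\mathbf{u}}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\lev}{lev}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Finiteness property without contraction in shift radix systems\\ and Cantor real numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shift radix systems are dynamical systems on $\Z^d$ which govern the finiteness property of R\'enyi expansions and of canonical number systems. It has been conjectured, and proved for $d\leq3$, that a system with the finiteness property has a contractive linear part. We disprove this conjecture. We further show that in a fixed dimension the finiteness property is undecidable, in fact $\Pi^0_2$-complete, for parameters over $\Q(\sqrt2)$ lying on a single line. The proofs are constructive. Finally, we show that every Pisot number is the product of an alternate base with the finiteness property, and that every Salem number gives rise to a Cantor real base with this property.
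\end{abstract}

\section{Introduction}

A real base $\beta>1$ assigns to every $x\in[0,1)$ a greedy expansion $x=\sum_{i\geq1}x_i\beta^{-i}$, introduced by R\'enyi~\cite{Renyi}. The base has the finiteness property (F) if sums and differences of finite expansions are again finite. Frougny and Solomyak~\cite{FS} proved that such a base is a Pisot number. The argument has two steps. A growth estimate shows that no other conjugate of $\beta$ lies outside the unit disc. Salem numbers, which have conjugates on the unit circle, are then ruled out by their positive conjugate $1/\beta$.

In a Cantor real base~\cite{CD,CC}, the constant $\beta$ is replaced by a sequence $(\beta_n)_{n\geq1}$. If the sequence has period $p$, the base is called alternate. Mas\'akov\'a, Pelantov\'a and Studeni\v cov\'a~\cite{MPS} carried the first step over to alternate bases: (F) implies that $\delta=\beta_1\cdots\beta_p$ is a Pisot or a Salem number and that $\beta_i\in\Q(\delta)$. They could not exclude Salem numbers, and they point out that even for $p=1$ no full description of the bases with (F) is known. Two general questions lie behind this. Does finiteness force contraction? Can the systems with the finiteness property be characterized?

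The usual setting for both questions is that of shift radix systems, introduced by Akiyama, Borb\'ely, Brunotte, Peth\H o and Thuswaldner~\cite{ABBPT} following Hollander~\cite{Hollander}; see the survey~\cite{KT}. For $\rr=(r_0,\dots,r_{d-1})\in\R^d$ one puts
$$
\tau_\rr(z_0,\dots,z_{d-1})=\bigl(z_1,\dots,z_{d-1},-\floor{r_0z_0+\dots+r_{d-1}z_{d-1}}\bigr),\qquad
\chi_\rr(X)=X^d+r_{d-1}X^{d-1}+\dots+r_0 .
$$
The system has the finiteness property if every orbit in $\Z^d$ reaches $0$. An algebraic integer $\beta>1$ with minimal polynomial $(X-\beta)\chi_\rr(X)$ has (F) exactly when $\tau_\rr$ has the finiteness property, and canonical number systems correspond in the same way to rational parameters.

If $\chi_\rr$ has a root outside the closed unit disc, finiteness fails. If $\chi_\rr$ is contractive, i.e.\ all its roots lie in the open unit disc, finiteness can be decided by a finite computation~\cite{ABBPT}; see Weitzer~\cite{Weitzer} for refined algorithms. In the remaining case, which is the analogue of the Salem case, finiteness has been conjectured never to hold~\cite{BKT,KT}. The conjecture was proved for $d=2$ by Akiyama, Brunotte, Peth\H o and Thuswaldner~\cite{ABPT} and for $d=3$ by Brunotte, Kirschenhofer and Thuswaldner~\cite{BKT}. Further boundary parameters are treated in~\cite{KPST}. The conjecture would make the finiteness property decidable for all algebraic parameters.

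In this paper we answer both questions in the negative for shift radix systems. Section~\ref{sec:programs} constructs counter programs which bring arbitrary integers to zero without any sign test. Sections~\ref{sec:construction} and~\ref{sec:orbits} turn such a program into a shift radix system and follow all of its orbits. In Section~\ref{sec:bases} we return to Cantor real bases and prove converses to the necessary condition of~\cite{MPS}. The question of Salem numbers for periodic bases remains open.

Some of the ideas have precedents in other areas. Halting from every configuration is the mortality problem of Hooper~\cite{Hooper}, whose $\Pi^0_2$-completeness for generalized Collatz maps is due to Kurtz and Simon~\cite{KS}. Complicated dynamics have been coded in a single threshold recurrence with long memory, see e.g.~\cite{CTT}. For linear systems with integer rounding, Baier et al.~\cite{Baier} proved that reachability is PSPACE-complete when no eigenvalue has modulus one, and left the general case open. With floating-point rounding, reachability is undecidable~\cite{LOPS}.

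\section{Preliminaries}

\subsection{Finiteness in Cantor real bases}

A \emph{Cantor real base} is a sequence of real numbers $\beta_n>1$ whose \emph{weights} $w_0=1$, $w_n=(\beta_1\cdots\beta_n)^{-1}$ tend to $0$. Conversely, any strictly decreasing sequence of weights from $1$ to $0$ determines a base. The greedy expansion of $x\in[0,1)$ is obtained by repeatedly subtracting the largest weight which does not exceed the remainder. It is \emph{finite} if the remainder becomes $0$.

The base has \emph{Property (F)} if, whenever $x$ and $y$ have finite expansions, so does each of $x\pm y$ that lies in $[0,1)$. In particular, (F) holds if the weights belong to an additive group whose elements in $[0,1)$ all have finite expansions.

\subsection{Shift radix systems}

We identify an orbit of $\tau_\rr$ with the integer sequence $(z_n)$ determined by $d$ initial terms and by
\begin{equation}\label{eq:srs}
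0\leq z_n+r_{d-1}z_{n-1}+\dots+r_0z_{n-d}<1 .
\end{equation}
Let $\D_d^{(0)}$ be the set of $\rr\in\R^d$ for which every orbit is eventually zero, $\D_d$ the set for which every orbit is eventually periodic, and $\E_d$ the set for which $\chi_\rr$ is contractive. By~\cite{ABBPT} we have $\E_d\subset\D_d\subset\overline{\E_d}$. The conjecture above states that $\D_d^{(0)}\subset\E_d$ for all $d$.

The parameters $\rr$ and $(0,\rr)$ define the same recurrence, so any example persists in all higher dimensions. We write $\{x\}=x-\floor{x}$.

\subsection{Counter programs}

For $j\in\Z$ put $f(j)=(-1)^{\floor{j\sqrt2}}$. A \emph{counter program} is a finite deterministic flowchart acting on finitely many counters with values in $\Z$. An instruction does one of the following:
\begin{itemize}
\item it adds a fixed integer vector to the counters;
\item it branches according to whether $x=c$, for a counter $x$ and a constant $c\in\Z$;
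\item it branches according to whether $f(x)=1$, for a counter $x$;
\item it halts.
\end{itemize}
A run may begin at any instruction, with any values of the counters. The program is \emph{mortal} if every run halts. It is \emph{erasing} if, in addition, every run from the first instruction halts with all counters equal to $0$.

Let $(\varphi_e)_{e\in\N}$ be a standard enumeration of the partial computable functions. The set of $e$ for which $\varphi_e$ is total is $\Pi^0_2$-complete~\cite{Rogers}. There is a program using only increments, decrements and zero tests which, started with $e$ and $n$ in two counters and $0$ in the others, halts if and only if $\varphi_e(n)$ is defined~\cite{Minsky}.

\section{Main results}

The first theorem disproves the contractivity conjecture.

\begin{theorem}\label{thm:counter}
For every sufficiently large $d$ there exists $\rr\in\Q(\sqrt2)^d$ such that $\tau_\rr$ has the finiteness property and $\chi_\rr$ is divisible by $X^2+\sqrt2X+1$. In particular, $\D_d^{(0)}\not\subset\E_d$.
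\end{theorem}

The second theorem shows that neither $\D_d^{(0)}$ nor $\D_d$ has an effective description.

\begin{theorem}\label{thm:undecidable}
For every sufficiently large $d$ there exist $\rr'\in\Q(\sqrt2)^d$ and $\rr''\in\Q^d$ such that the parameters $\rr_e=\rr'+\{e/\sqrt2\}\,\rr''$, $e\in\N$, have the following properties.
\begin{enumerate}
\item If $\varphi_e$ is total, then $\tau_{\rr_e}$ has the finiteness property.
\item If $\varphi_e$ is not total, then $\tau_{\rr_e}$ has an unbounded orbit.
\end{enumerate}
Consequently, the sets $\D_d^{(0)}\cap\Q(\sqrt2)^d$ and $\D_d\cap\Q(\sqrt2)^d$ are $\Pi^0_2$-complete, and in particular undecidable.
\end{theorem}

Both theorems are deduced from Proposition~\ref{p:simulation} at the end of Section~\ref{sec:orbits}. The idea is as follows. Far from the origin along a neutral direction, the rounding cannot tell on which side of the origin an integer $x$ lies. But it can read the fractional part $\{x/\sqrt2\}$. This reveals $f(x)$ and whether $x=0$, and these two pieces of information suffice to find the origin.

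For Cantor real bases we prove the following.

\begin{theorem}\label{thm:bases}
\leavevmode
\begin{enumerate}
\item Every Pisot number is the product $\beta_1\cdots\beta_p$ of an alternate base with Property (F).
\item For every Salem number $\delta$ there is a Cantor real base with Property (F) which takes finitely many values, all in $\Q(\delta)$, and whose weights lie in finitely many geometric progressions with ratio $\delta$.
\end{enumerate}
\end{theorem}

Thus no Pisot number can be removed from the necessary condition of~\cite{MPS}, and any exclusion of Salem numbers has to use the periodicity of the base.

\begin{example}
The Pisot number $2+\sqrt3$ has a conjugate in $(0,1)$, so it fails (F) as a R\'enyi base. It is the product of the alternate base $\bigl(1+\sqrt3,\frac{1+\sqrt3}2\bigr)$. The expansions of $1$ in this base and in its shift are $21$ and $11$, so this base has (F) by~\cite[Theorem 3.2]{MPS}.
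\end{example}

\section{Erasing programs}\label{sec:programs}

Define $S:\Z\to\Z$ by $S(0)=0$ and $S(x)-S(x-1)=f(x)$. The oscillation of these sums is known, see~\cite{ORS}. We include a proof of what we need.

\begin{lemma}\label{l:walk}
The function $S$ takes every integer value on each half-line of $\Z$, and $|S(x)|\leq|x|/3+2$.
\end{lemma}

\begin{proof}
Let $p_k/q_k=1/1,\,3/2,\,7/5,\dots$, $k\geq1$, be the convergents of $\sqrt2$. Every $p_k$ is odd, and $q_{k+1}=2q_k+q_{k-1}$. For $1\leq j<q_{k+1}$, the distance from $j\sqrt2$ to $\Z$ is at least $|q_k\sqrt2-p_k|$. Hence $\floor{(q_k+j)\sqrt2}=p_k+\floor{j\sqrt2}$ and $f(q_k+j)=-f(j)$. It follows that
$$
S(q_k+j)=S(q_k)-S(j)\qquad\text{for }0\leq j<q_{k+1}.
$$
Using this twice gives $S(q_{k+1})=S(q_k)-S(q_k+q_{k-1})=S(q_{k-1})$. So $S(q_k)=-1$ for odd $k$ and $S(q_k)=0$ for even $k$.

The numbers $n_k=q_1+\dots+q_k$ satisfy $n_k<q_{k+1}$, and thus $S(n_k)=S(q_k)-S(n_{k-1})$. This yields $S(n_{2k-1})=-k$ and $S(n_{2k})=k$. Since $f(-j)=-f(j)$ for $j\neq0$, we also have $S(-n)=S(n-1)-1$ for $n\geq1$. The steps of $S$ are $\pm1$, so the first claim follows.

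As $2\sqrt2<3$, one of any two consecutive increments of $\floor{j\sqrt2}$ equals $1$. Therefore any three consecutive values of $f$ sum to $\pm1$, which gives the bound.
\end{proof}

The routine $\mathrm{Search}(x,y)$ keeps a direction $\varepsilon=\pm1$ in its finite control, initially $\varepsilon=1$.
\begin{enumerate}
\item If $x=0$, exit.
\item If $y=0$, set $y\leftarrow1$ and $\varepsilon\leftarrow-\varepsilon$. We call this a \emph{turn}.
\item Replace $(x,y)$ by $\bigl(x+\varepsilon,\ y+S(x+\varepsilon)-S(x)\bigr)$ and go to line 1.
\end{enumerate}
Line 3 needs only one value of $f$, so this is a counter program.

\begin{lemma}\label{l:search}
The routine $\mathrm{Search}(x,y)$ is mortal, and a run from line 1 exits with $x=0$. If the run starts at line 1 with $(x,y)=(x_0,0)$, it exits with $0\leq y\leq|x_0|/3+4$.
\end{lemma}

\begin{proof}
Every run exits or reaches line 1, so we may start there. The quantity $h=S(x)-y$ is unchanged by line 3 and drops by $1$ at each turn. Between turns, $x$ moves in one direction until $S(x)=h$. By Lemma~\ref{l:walk}, the run either exits or makes a first turn at some point $b$. From then on $y\geq0$.

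After the $k$-th turn we have $h=S(b)-k$. By induction on $k$, the sweep which follows passes through $b$ and, unless it exits, ends at the point nearest to $b$ in its direction where $S=S(b)-k$. Indeed, $S\geq S(b)-k+1$ between its starting point and $b$.

Let $\mu$ be the minimum of $S$ between $b$ and $0$, endpoints included. Directions alternate, so one of the sweeps with $h=\mu-1$ and $h=\mu-2$ heads from $b$ towards $0$, and this sweep reaches $0$. Thus the run exits with $h\geq\mu-2$, and then $y=-h\leq2-\mu\leq|b|/3+4$. If initially $y=0$ and $x_0\neq0$, then $b=x_0$. The case $x_0=0$ is trivial.
\end{proof}

The routine $\mathrm{Clear}(x,y)$ repeats the following two lines.
\begin{enumerate}
\item Run $\mathrm{Search}(x,y)$. If $y=c$ for some $c\in\{0,\dots,6\}$, subtract $c$ from $y$ and exit.
\item Run $\mathrm{Search}(y,x)$. If $x=c$ for some $c\in\{0,\dots,6\}$, subtract $c$ from $x$ and exit.
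\end{enumerate}

\begin{proposition}\label{p:clear}
The program $\mathrm{Clear}(x,y)$ is erasing.
\end{proposition}

\begin{proof}
Every run exits or arrives at the beginning of a call of Search. That call makes its first argument $0$. Each later call therefore starts with the arguments $(m,0)$ and ends with $(0,m')$, where $0\leq m'\leq|m|/3+4$. Since $m'<|m|$ for $|m|\geq7$, the run exits. An exit following a complete call leaves both counters at $0$.
\end{proof}

For Theorem~\ref{thm:undecidable} we need a program $M_e$ with counters $p,x,a_1,\dots,a_m$ and the following properties.
\begin{itemize}
\item Every instruction preserves $p+x$.
\item Started with $x=a_1=\dots=a_m=0$, it halts if and only if $\varphi_e(|p|)$ is defined.
\item It depends on $e$ only through the constant in one test.
\end{itemize}
To obtain it, move $p$ back and forth with growing amplitude, compensating in $x$, until $p=0$. The last direction of motion gives the sign of $x$. Move $x$ back to $0$, compensating in $p$ and counting the steps in $a_1$. Increase $a_2$ until the test $a_2=e$ succeeds, and then run the universal program.

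The program $\Pi_e$ has three further counters $y,s,t$. We add an unused counter $a_i$ if necessary to make the total number even.
\begin{enumerate}
\item Run $\mathrm{Clear}(x,y)$, compensating every change of $x$ by the opposite change of $p$ in the same instruction. Run $\mathrm{Clear}(a_i,y)$ for every $i$. Return $M_e$ to its first instruction.
\item Execute the next instruction of $M_e$. If it is the halting one, go to line 3. Otherwise set $s\leftarrow s+1$ and then $t\leftarrow t+f(s)$. If $t=0$, go to line 1; if not, repeat line 2.
\item Run $\mathrm{Clear}(z,y)$ for every counter $z$ other than $y$, and halt.
\end{enumerate}

\begin{proposition}\label{p:total}
If $\varphi_e$ is total, then $\Pi_e$ is erasing. Otherwise $\Pi_e$ has a run from the first instruction in which $s\to\infty$.
\end{proposition}

\begin{proof}
Lines 1 and 3 are mortal by Proposition~\ref{p:clear}. Until line 3 is reached, $p+x$ is constant, and so is $t-S(s)$ at the tests $t=0$. By Lemma~\ref{l:walk}, every stay in line 2 is finite.

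An infinite run therefore passes through line 1 infinitely often. After the first complete passage, every stay in line 2 starts $M_e$ on the same input. The stays last from one solution of an equation $S(s)=\mathrm{const}$ to the next. Since $S$ is unbounded and has unit steps, they become arbitrarily long. If $\varphi_e$ is total, $M_e$ halts during one of them, a contradiction. So $\Pi_e$ is mortal, and line 3 makes it erasing.

If $\varphi_e(n)$ is undefined, the run starting with $p=n$ and all other counters $0$ never reaches line 3.
\end{proof}

\section{The shift radix system of a program}\label{sec:construction}

This section and the next one prove the following statement.

\begin{proposition}\label{p:simulation}
To a counter program $\Pi$ with $2N$ counters one can effectively assign $d$ and $\rr\in\Q(\sqrt2)^d$ with the following properties.
\begin{enumerate}
\item The polynomial $\chi_\rr$ is divisible by $X^{2N}+\sqrt2X^N+1$.
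\item If the constant $c$ in one test of $\Pi$ varies, then $d$ is unchanged and $\rr=\rr'+\{c/\sqrt2\}\,\rr''$, with $\rr'\in\Q(\sqrt2)^d$ and $\rr''\in\Q^d$ independent of $c$.
\item If $\Pi$ is erasing, then $\rr\in\D_d^{(0)}$.
\item If a counter is unbounded in some run from the first instruction, then $\tau_\rr$ has an unbounded orbit.
\end{enumerate}
\end{proposition}

\subsection{Registers}

Let $\zeta=\exp(i\pi/4)$ and $\Lambda=\Z[\zeta]^N$. We regard $\C^N$ as a real Euclidean space with norm $|\cdot|$. Put
$$
U(\xi_1,\dots,\xi_N)=(\zeta\xi_N,\xi_1,\dots,\xi_{N-1}),\qquad \uu_n=U^n(1,0,\dots,0)\quad(n\in\Z).
$$
Then $\uu_{n+N}=\zeta\uu_n$ and $\uu_{n+4N}=-\uu_n$. Any $4N$ consecutive vectors $\uu_n$ form a $\Z$-basis of $\Lambda$. The norm $\|P\|=\max_n|\ip{P}{\uu_n}|$ satisfies $\|P\|\leq|P|\leq2N\|P\|$.

The \emph{registers} of $P\in\Lambda$ are the numbers $\ip{P}{\uu_i}$, $0\leq i<2N$. A coordinate $m_0+m_1\zeta+m_2\zeta^2+m_3\zeta^3$ of $P$ gives the two registers
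$$
m_0+(m_1-m_3)/\sqrt2\qquad\text{and}\qquad m_1+(m_0+m_2)/\sqrt2 .
$$
Hence the registers define a group isomorphism from $\Lambda$ onto $(\Z+\Z/\sqrt2)^{2N}$.

We let a register $\rho\in x/\sqrt2+\Z$ represent the value $x$ of a counter. Before every instruction of $\Pi$, including the halting one, we normalize each register by two loops: add $1$ while $\rho<0$, and subtract $1$ while $\rho\geq1$. Afterwards $\rho=\{x/\sqrt2\}$. Then $f(x)=1$ means $\rho<1/2$, and $x=c$ means that $\rho$ is neither smaller nor larger than $\{c/\sqrt2\}$. Adding $c$ to $x$ is done by adding $c/\sqrt2$ to $\rho$.

In this way $\Pi$ becomes a \emph{register program} acting on $P\in\Lambda$. Each of its instructions has the form
\begin{equation}\label{eq:instr}
\text{if $\ip{P}{\uu_i}<\theta$, add $\lambda_1$ to $P$ and go to $I_1$; otherwise add $\lambda_2$ to $P$ and go to $I_2$.}
\end{equation}
Here $i\in\Z$, $|\theta|\leq1$, $\lambda_1,\lambda_2\in\Lambda$, and each of $I_1,I_2$ is an instruction or the exit. The two branches may coincide.

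Any run of the register program exits or reaches the beginning of a normalization, and from then on it follows $\Pi$. So if $\Pi$ is erasing, the register program is mortal, and its runs from the first instruction end with $P=0$. For any $\Pi$, the runs from the first instruction with registers in $[-2,2]$ keep $P$ bounded. The bound does not depend on the constants in the tests.

\subsection{The graph}

We split the additions in~\eqref{eq:instr} into unit steps. Each instruction gets a \emph{control vertex} $a$, with phase $\ph(a)=0$ and level $\lev(a)=0$. The control vertex of the first instruction is the \emph{start vertex}. For each branch of~\eqref{eq:instr}, write its vector as
$$
\uu_{i_1}+\dots+\uu_{i_\ell},\qquad \ell\geq3,\quad i_1=i,\quad i_{\ell-1}=i_\ell=0 .
$$
This is possible because the $\uu_n$ generate $\Lambda$ and come in opposite pairs. Attach to the control vertex a directed path through new vertices of phases $i_1,\dots,i_{\ell-1}$ and levels $1,\dots,\ell-1$. The path ends at the control vertex of the next instruction. If the branch exits, it ends instead at a new \emph{terminal vertex} of phase $0$ and level $\ell$.

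All these vertices are called \emph{program vertices}. A run is a walk in the graph, in which entering $b$ adds $\uu_{\ph(b)}$ to $P$. All predecessors of a given vertex have the same phase. Every edge either raises the level by $1$ or leads from level at least $2$ to level $0$. In particular, no two vertices are joined in both directions.

Fix an integer $K\geq2$ such that $\|P\|\leq K$ along every walk which begins at the start vertex with registers in $[-2,2]$. We give each edge $a\to b$ a label $\theta(a,b)$. The first edge of the first branch of~\eqref{eq:instr} has the label $\theta$, and all other edges have the label $2K$. Finally, we add $8N$ isolated \emph{guard vertices}.

Number the vertices $1,2,\dots$ in the following order: the guards, the start vertex, and then the other program vertices by non-decreasing level. Within an instruction, the level $1$ vertex of the first branch precedes that of the second. If $b$ has number $k$, put
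$$
g(b)=G+16N\cdot2^k+\sigma(b),\qquad 0\leq\sigma(b)<8N .
$$
On the guards, $\sigma$ takes each of its $8N$ values once. For an edge $a\to b$ we require $\sigma(b)\equiv\ph(b)-\ph(a)\pmod{8N}$. The integer $G$ is a multiple of $8N$, so large that every $g(b)$ is less than $3G/2$. Then $g$ increases with $k$, and the sum $g(a)+g(b)$ determines the unordered pair $a,b$.

\subsection{The parameter}

Put $A(b)=-1$ for a guard and $A(b)=3K(\lev(b)+1)$ for a program vertex. Let $E$ be the sum of $A(b)$ over the program vertices, and set
$$
H=5E+2NK,\qquad D=3G-1,\qquad \eta=\frac1{8HD},\qquad d=D+4N .
$$
Define a symmetric function of two vertices by
$$
B(a,b)=B(b,a)=\begin{cases}
0&\text{if both are guards},\\
1-K&\text{if exactly one is a guard},\\
\theta(a,b)-A(b)&\text{if $a\to b$ is an edge},\\
-H&\text{for all remaining pairs.}
\end{cases}
$$
For $1\leq j\leq D$ put $c_j=A(b)$ if $j=g(b)$, put $c_j=B(a,b)$ if $j=g(a)+g(b)$, and put $c_j=-H$ otherwise. Then $|c_j|\leq H$ for all $j$, and $c_j\leq0$ for $j\geq2G$. The positive $c_j$ sum to $E$.

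With an integer sequence $(z_n)$ we associate
$$
v_n=z_n+z_{n-4N},\qquad P_n=\sum_{j=1}^{4N}z_{n-j}\uu_{n-j}\in\Lambda,\qquad \theta_n=\sum_{j=1}^Dc_jv_{n-j}.
$$
Directly from the definitions,
$$
P_{n+1}=P_n+v_n\uu_n,\qquad \ip{P_n}{\uu_n}=(z_{n-N}-z_{n-3N})/\sqrt2-z_{n-4N}.
$$
Our shift radix system is the recurrence
\begin{equation}\label{eq:rec}
v_n=\bigl\lceil\,\eta\,(\theta_n-\ip{P_n}{\uu_n})\,\bigr\rceil .
\end{equation}
Indeed, this is~\eqref{eq:srs} for the parameter $\rr$ given by
$$
X^d\chi_\rr(1/X)=(1+X^{4N})\Bigl(1-\eta\sum_{j=1}^Dc_jX^j\Bigr)+\eta\Bigl(\frac{X^N-X^{3N}}{\sqrt2}-X^{4N}\Bigr).
$$
The reciprocal polynomial $1+\sqrt2Y+Y^2$ divides both $1+Y^4$ and
$$
Y-Y^3-\sqrt2Y^4=Y(1-\sqrt2Y)(1+\sqrt2Y+Y^2).
$$
Taking $Y=X^N$ proves Item 1 of Proposition~\ref{p:simulation}. The constant $c$ of a test enters the construction only through two edge labels $\pm\{c/\sqrt2\}$, which proves Item 2.

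\section{Orbits of the system}\label{sec:orbits}

Fix an orbit, extended to the left by zeros, so that~\eqref{eq:rec} holds for all $n\geq n_0$. We may shift the index $n$ at any time. A shift preserves~\eqref{eq:rec} and multiplies $P_n$ by a power of $U$, which preserves $\Lambda$ and both norms.

An index $n$ with $v_n\neq0$ is a \emph{pulse}. Its \emph{gap} is its distance from the preceding pulse, or $\infty$ if there is none. We distinguish three kinds of pulses.
\begin{itemize}
\item A pulse is \emph{large} if $v_n\neq1$.
\item It is \emph{regular} if $v_n=1$ and its gap is either $g(a)$ for a vertex $a$, or at least $2G$. Its \emph{type} is then $a$ or $\infty$, respectively.
\item It is \emph{early} if $v_n=1$ and it is not regular.
\end{itemize}
A regular pulse $t$ is \emph{clean} if $(t-D,t]$ contains no large pulse and $(t-2G,t)$ contains at most one pulse. Regular pulses have gap at least $G$. Hence a regular pulse following a clean one is clean. For the same reason, a pulse $t$ is clean whenever all pulses in $(t-D,t]$ are regular.

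Put $R=2NK+1$. Let $\kappa(a)=K$ for a program vertex, and $\kappa(a)=1$ if $a$ is a guard or $\infty$.

\begin{lemma}\label{l:step}
Let $t\geq n_0-1$ be a clean pulse of type $a$, let $P=P_{t+1}$, and let $t'$ be the next pulse, if there is one.
\begin{enumerate}
\item If $|P|\leq R$ and $t'$ exists, then $t'$ is clean.
\item If $\|P\|>\kappa(a)$, then $t'$ exists. If it is regular, then its type is a guard and $|P_{t'+1}|^2<|P|^2-1$.
\item If $a$ is a guard or $\infty$ and $\|P\|\leq1$, then $t'$ exists and its type is the start vertex.
\item Let $a$ be a non-terminal program vertex, $\|P\|\leq K$ and $t\equiv\ph(a)\pmod{8N}$. Then $t'$ exists, its type is the vertex $b$ which the program enters next, and $t'\equiv\ph(b)\pmod{8N}$. Thus $P_{t'+1}=P+\uu_{\ph(b)}$.
\item If $a$ is terminal and $\|P\|\leq K$, then $t'$ has type $\infty$ or does not exist. If $P=0$, it does not exist.
\end{enumerate}
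\end{lemma}

\begin{proof}
Consider $n=t+j$ with $j\geq1$, up to and including the next pulse. Then $P_n=P$. With the convention $B(\infty,b)=0$, we have
\begin{equation}\label{eq:threshold}
\theta_n=A(b)+B(a,b)\ \text{ if }j=g(b),\qquad \theta_n\leq0\ \text{ if }j\geq2G,\qquad \theta_n\leq E-H\ \text{ otherwise.}
\end{equation}
Indeed, only pulses of value $1$ contribute to $\theta_n$. In the first case they lie in $(t-2G,t]$, so they are $t$ and, unless $a=\infty$, also $t-g(a)$. In the second case all their coefficients are non-positive. In the third case $t$ contributes $-H$.

By~\eqref{eq:rec}, $v_n\geq1$ holds if and only if $\ip{P}{\uu_n}<\theta_n$. If $|P|\leq R$, then $\eta|\theta_n-\ip{P}{\uu_n}|\leq\eta(DH+H)<1$, so $v_n\in\{0,1\}$. Since $E-H\leq-R$, no early pulse occurs. This gives Item 1, which also applies in Items 3--5.

Call $t+g(b)$ the slot of $b$. The guard slots come first and cover all residues modulo $8N$. At each of them $\theta_n=-\kappa(a)$. If $\|P\|>\kappa(a)$, a pulse must therefore occur no later than the last guard slot. If it is regular, then $\ip{P}{\uu_{t'}}<-1$, which gives Item 2.

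If $\|P\|\leq\kappa(a)$, no pulse occurs at a guard slot. In Item 3 the next slot is that of the start vertex, where $\theta_n\geq2K+1$. So a pulse occurs there.

For Items 4 and 5, let $b$ be a program vertex. By~\eqref{eq:threshold}, the value of $\theta_n$ at its slot is
\begin{itemize}
\item $\theta(a,b)$, if $b$ is a successor of $a$;
\item $\theta(b,a)+A(b)-A(a)\leq2K-3K=-K$, if $b$ is a predecessor of lower level;
\item $A(b)-H\leq-K$, if $b$ is not adjacent to $a$.
\end{itemize}
The last two kinds of slots produce no pulse. If $a$ is not a control vertex, this list is complete. A pulse then occurs at the slot of the successor, whose label is $2K$. If $a$ is terminal, no slot produces a pulse, and for $P=0$ neither does any $j\geq2G$.

If $a$ is a control vertex, its predecessors have level at least $2$, so their slots come after those of its two successors. For a successor $b$ we have $t+g(b)\equiv\ph(b)$. Hence a pulse occurs at the first of these two slots exactly when the test in~\eqref{eq:instr} succeeds. Otherwise it occurs at the second.
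\end{proof}

The next lemma deals with arbitrary initial conditions.

\begin{lemma}\label{l:energy}
If the orbit has infinitely many pulses, then it has a clean pulse $t\geq n_0$ with $\|P_{t+1}\|\leq K$.
\end{lemma}

\begin{proof}
Suppose there is no such clean pulse. For $n\geq n_0$ put
$$
\Delta_n=|P_{n+1}|^2-|P_n|^2=2v_n\ip{P_n}{\uu_n}+v_n^2,
$$
and let $V_n$ be the sum of $v_i^2$ over the large pulses $i\in[n-D,n)$.

If $v_n=1$, then $\Delta_n<2\theta_n+1$. Replacing each large $v_i$ by $1$ changes $\theta_n$ by at most $2HV_n$. Therefore
\begin{equation}\label{eq:unit}
\Delta_n\leq2E+1+4HV_n\ \text{ if $n$ is regular},\qquad
\Delta_n\leq2E+1-2H+4HV_n\ \text{ if $n$ is early.}
\end{equation}
If $n$ is large, we use $v_n-1<\eta(\theta_n-\ip{P_n}{\uu_n})\leq v_n$. The left inequality for $v_n\geq2$ and the right one for $v_n\leq-1$ both give $2v_n\ip{P_n}{\uu_n}\leq2v_n\theta_n-v_n^2/\eta$. Moreover,
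$$
2|v_n\theta_n|\leq H\sum_{j=1}^D(v_n^2+v_{n-j}^2)\leq2HDv_n^2+HV_n .
$$
Hence
\begin{equation}\label{eq:large}
\Delta_n\leq(1-6HD)v_n^2+HV_n\quad\text{ if $n$ is large.}
\end{equation}

Call a regular pulse \emph{ordinary} if the preceding pulse is clean and at least $n_0$, and \emph{exceptional} otherwise. By our assumption and Item 2 of Lemma~\ref{l:step}, an ordinary pulse has $\Delta_n<-1$.

With at most one exception, an exceptional pulse $n\geq n_0$ follows a pulse $t$ which is not clean. The last non-regular pulse $i\leq t$ then satisfies $t-i<3G$. Since regular gaps are at least $G$, the pulse $t$ is $i$ or one of the next two pulses. We assign $n$ to $i$. At most three exceptional pulses are assigned to any $i$.

Now sum $\Delta_n$ over $n_0\leq n\leq T$, using~\eqref{eq:unit} for early and exceptional pulses and~\eqref{eq:large} for large ones. Charge the terms containing $V_n$ to the large pulses which produce them, so that a large pulse $i$ receives at most $4HDv_i^2$. Charge the term $2E+1$ of an exceptional pulse to the pulse it is assigned to. The pulses before $n_0$ receive a bounded amount. Each early pulse then contributes at most
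$$
4(2E+1)-2H\leq-1,
$$
and each large pulse $i$ contributes at most
$$
(1-2HD)v_i^2+3(2E+1)\leq-1 .
$$
Thus $|P_{T+1}|^2$ is at most a constant minus the number of ordinary, early and large pulses in $[n_0,T]$. There are therefore finitely many of these pulses, and hence also finitely many exceptional ones. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:simulation}]
Items 3 and 4 remain to be shown. Let $\Pi$ be erasing, and suppose that an orbit has infinitely many pulses. Take the clean pulse given by Lemma~\ref{l:energy}. By induction, every later pulse $t$ is clean and satisfies $|P_{t+1}|\leq R$. Indeed, by Lemma~\ref{l:step} the next pulse is clean; it decreases $|P|$ if $\|P\|>K$, and otherwise it leads to $|P|\leq2NK+1$.

Suppose that the types of all these later pulses are program vertices. By Items 2 and 5 of Lemma~\ref{l:step}, they all have $\|P\|\leq K$ and none is terminal. After a shift of the index, Item 4 shows that they follow an infinite run of the register program. This contradicts mortality.

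So one of the types is a guard or $\infty$. By Items 2 and 3, after finitely many further pulses we reach a pulse $t$ whose type is the start vertex, with $\|P_{t+1}\|\leq2$. Shift the index so that $t\equiv0\pmod{8N}$. By Item 4 and the choice of $K$, the orbit now follows a complete run from the first instruction. This run ends at a terminal vertex with $P=0$. By Item 5 there are no further pulses, a contradiction.

Every orbit thus has finitely many pulses. For large $n$ we have $v_n=\theta_n=0$, and $P_n=P$ is constant. Then~\eqref{eq:rec} gives $\ip{P}{\uu_n}\geq0$ for all $n$, so $P=0$. Since $4N$ consecutive vectors $\uu_n$ form a basis of $\Lambda$, the terms $z_n$ vanish for large $n$. This proves Item 3.

For Item 4, let $P\in\Lambda$ represent the initial counters of the given run, with registers in $[0,1)$. Let $a$ be the start vertex. Prescribe $P_1=P$ and $v_0=v_{-g(a)}=1$, and let $v_n=0$ for the other $n\in(-D,0]$. These data determine integers $z_n$ for $-d<n\leq0$: the vector $P_1$ gives the last $4N$ of them, and $z_{n-4N}=v_n-z_n$ gives the rest. In the orbit with these initial terms, $0$ is a clean pulse of type $a$. By Item 4 of Lemma~\ref{l:step} and the choice of $K$, the orbit follows the given run. Hence $P_n$ takes infinitely many values, and $(z_n)$ is unbounded.
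\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Apply Proposition~\ref{p:simulation} with $N=1$ to the program $\mathrm{Clear}(x,y)$, which is erasing by Proposition~\ref{p:clear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Apply Proposition~\ref{p:simulation} to the programs $\Pi_e$, which differ only in the constant of one test. Items 1 and 2 of the theorem follow from Proposition~\ref{p:total}, and they show that both sets are $\Pi^0_2$-hard. Both sets belong to $\Pi^0_2$ by their definitions, since $\tau_\rr$ is computable uniformly in $\rr\in\Q(\sqrt2)^d$.
\end{proof}

\section{Bases attached to Pisot and Salem numbers}\label{sec:bases}

We prove the two items of Theorem~\ref{thm:bases} by choosing the weights directly.

\begin{proof}[Proof of Item 1]
For $y\in\Q(\delta)$, let $|y|'$ be the largest modulus of its images under the non-identical embeddings, or $0$ if there are none. Fix $\gamma\in(0,1)$ with $|\delta|'\leq\gamma$, and put
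$$
C=\frac{\delta}{1-\gamma},\qquad Y=\{y\in\Z[\delta]:|y|'\leq C\}.
$$
The set $Y$ contains the non-negative powers of $\delta$. It also contains the integer part of the greedy $\delta$-expansion of any $x\geq0$, and so it meets $(x-1,x]$.

Choose $m\geq1$ with $\gamma^m\leq1/3$ and put $J=[\delta^{m-1},\delta^m)$. The set $\F=Y\cap J$ is finite and contains $\delta^{m-1}$. As weights take the elements of $\bigcup_{j\in\Z}\delta^j\F$ which do not exceed $1$. They define an alternate base with product $\delta$.

Let $x\in\Z[\delta,\delta^{-1}]$ be positive, and rescale it by a power of $\delta$ to lie in $J$. A greedy step subtracts the largest $w\in\F$ with $w\leq x$, and $x-w<1$. If $x\neq w$, the rescaled remainder is $\tilde x=\delta^i(x-w)\in J$ with $i\geq m$. Thus each step removes a power of $\delta$ from the denominator, and $|\tilde x|'\leq(|x|'+C)/3$. Unless the expansion has already ended, after finitely many steps the rescaled remainder lies in $\Z[\delta]$ and satisfies $|x|'\leq C$. It then belongs to $\F$, and the next remainder is $0$. So all elements of $\Z[\delta,\delta^{-1}]\cap[0,1)$ have finite expansions, which gives (F).
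\end{proof}

\begin{proof}[Proof of Item 2]
A Salem number $\delta$ is a unit. Let $\psi_0$ be the embedding with $\psi_0(\delta)=1/\delta$, and let $\psi_1,\dots,\psi_k$ represent the pairs of non-real embeddings, so that $|\psi_j(\delta)|=1$ for $j\geq1$.

The image of $\Z[\delta]$ under $y\mapsto(y,\psi_1(y),\dots,\psi_k(y))$ is dense in $\R\times\C^k$. Indeed, a linear form which is integral on this image is given by $y\mapsto\operatorname{Tr}(\alpha y)$ for some $\alpha\in\Q(\delta)$. It does not involve $\psi_0$, so $\psi_0(\alpha)=0$ and the form vanishes.

By compactness there is a finite set $\F\subset\Z[\delta]$ with the following property. For every $x\in[1,\delta]$ and all $\omega_1,\dots,\omega_k$ of modulus $1$, some $w\in\F$ satisfies
$$
x-\tfrac12<w<x\qquad\text{and}\qquad|\psi_j(w)-\omega_j|<\tfrac14\quad(1\leq j\leq k).
$$
For $x\in\Z[\delta]\cap[1,\delta)$, let $w(x)$ be such an element for $\omega_j=\psi_j(x)/|\psi_j(x)|$. Put $\tilde x=\delta^i(x-w(x))\in[1,\delta)$, where necessarily $i\geq1$. With $C=\max_{w\in\F}|\psi_0(w)|$, we get
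$$
|\psi_0(\tilde x)|\leq\frac{|\psi_0(x)|+C}{\delta},\qquad
|\psi_j(\tilde x)|\leq\max\bigl(|\psi_j(x)|-\tfrac34,\ \tfrac54\bigr)\quad(1\leq j\leq k).
$$
Iterating $x\mapsto\tilde x$ therefore leads every $x$ into one fixed finite set $\F'$.

Enumerate $\Z[\delta]\cap(0,1)$ and construct the weights in stages, starting from $w_0=1$. Let $\xi$ be the remainder of the next number after the weights chosen so far have been used. If $\xi=0$, pass to the following number. Otherwise write $\xi=\delta^{-l}x$ with $x\in[1,\delta)$. First append all powers of $\delta$ lying strictly between $\xi$ and the last weight; these do not change the remainder. Then proceed as follows.
\begin{itemize}
\item If $x\in\F'$, append $\xi$ itself. The remainder becomes $0$.
\item If $x\notin\F'$, append $\delta^{-l}w(x)$. This weight is used exactly once, since $x-w(x)<\frac12<w(x)$. Repeat the procedure with the new remainder.
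\end{itemize}
Each stage is finite, and later weights do not affect an expansion which has ended. Infinitely many weights are appended, because $\Z[\delta]$ contains arbitrarily small positive numbers.

All weights lie in $\bigcup_{j\in\Z}\delta^j(\F\cup\F'\cup\{1\})$, and the ratios of consecutive weights lie in $(1,2\delta]$. So these ratios take finitely many values and form a Cantor real base. Every element of $\Z[\delta]\cap[0,1)$ has a finite expansion, which gives (F).
\end{proof}

\section{Comments}

The dimensions in Theorems~\ref{thm:counter} and~\ref{thm:undecidable} are effective but very large, and we have not tried to reduce them. By~\cite{ABPT,BKT}, the least dimension of a counterexample is at least $4$.

The irrationality of the parameter is essential to the construction. If $\chi_\rr$ is divisible by a cyclotomic polynomial, then $\tau_\rr$ has a non-zero periodic orbit on which no rounding occurs. Hence, for $\rr\in\D_d^{(0)}$, no root of $\chi_\rr$ is a root of unity of order $1$, $2$, $3$, $4$ or $6$. For rational $\rr\in\D_d^{(0)}$, no root of unity can occur at all. We do not know whether the contractivity conjecture holds for rational parameters.

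The same proof shows that it is undecidable whether a given orbit reaches $0$: the orbit which starts $\Pi_e$ with $p=n$ does so exactly when $\varphi_e(n)$ is defined. Thus the rounded reachability problem of~\cite{Baier} is undecidable for matrices over $\Q(\sqrt2)$. The problem for rational matrices is not settled by this argument.

Our theorems do not affect the decidability of (F) for a given Pisot base, whose parameter lies in $\E_d$. They also do not decide whether the product of an alternate base with (F) can be a Salem number, since the conjugates of a Salem number are not roots of unity. They do restrict the possible approaches to that problem. By Theorem~\ref{thm:counter}, an eigenvalue of modulus one is not in itself an obstruction to finiteness. By Theorem~\ref{thm:bases}, neither is the arithmetic of Salem numbers once periodicity is dropped.

\end{document}
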